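\documentclass{amsart}
\usepackage{amssymb,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CL}{\mathrm{CL}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\dotminus}{\mathbin{\dot{-}}}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[Generic chains and omitting types]
{Generic chains, and the characterization of\\
continuous logic by omitting uncountable types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{03C95, 03C66, 03B50}

\begin{abstract}
Caicedo and Iovino proved that continuous logic is maximal among the
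$[0,1]$-valued logics that have the omitting types property at an uncountable
regular cardinal. We give a simpler proof. The omitting types property enters
through one short lemma, an analogue of the Rasiowa--Sikorski lemma. Two
applications of this lemma turn finite back-and-forth systems into an
isomorphism.
\end{abstract}

\maketitle

\section*{Introduction}

This paper concerns the expressive power of $[0,1]$-valued logics for metric
structures. The central example is \emph{basic continuous logic} $\CL$, whose
formulas are built from the atomic ones with the {\L}ukasiewicz implication,
the rational constants, and the quantifier $\sup$. On complete structures it
is, up to uniform approximation, the logic of Ben Yaacov and
Usvyatsov~\cite{BYU}. On $1$-Lipschitz structures it is {\L}ukasiewicz--Pavelka
logic~\cite{Haj}.

Let $\kappa$ be an uncountable cardinal. A logic has the
\emph{$\kappa$-Omitting Types Property} if, over a consistent theory of
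cardinality at most $\kappa$, one can omit any $\kappa$ types none of which
follows from a consistent set of fewer than $\kappa$ formulas. Caicedo and
Iovino~\cite{CI} showed that $\CL$ has this property. Their main result is the
following converse, which extends a theorem of Lindstr\"om on first-order
logic~\cite{Lin78}.

\begin{maintheorem}[Caicedo--Iovino]
Let $\cL$ be a $[0,1]$-valued logic that extends $\CL$ and satisfies the
regularity conditions \textup{(1)--(4)} of Section~\ref{S:logics}. If $\cL$ has
the $\kappa$-Omitting Types Property for some uncountable regular $\kappa$,
then in each signature every sentence of $\cL$ is a uniform limit of sentences
of $\CL$. In particular, the two logics are equivalent.
\end{maintheorem}

The proof in~\cite{CI}, a refinement of Lindstr\"om's, rests on compactness for
theories of every size below $\kappa$. This is obtained by transfinite
induction, from linear orderings of cofinality $\kappa$ and relativization to
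definable families. A second family of types is then omitted in order to make
two $\CL$-equivalent structures isomorphic. To show that these types are not
principal, one runs a back-and-forth argument in which each step appeals to
compactness and changes the model. A comparison of topologies, the compactness
of $\CL$, and the Stone--Weierstrass theorem complete the argument.

Our proof replaces all of this by one lemma and a finite computation. The lemma
(Lemma~\ref{L:chain}) says that a definable preorder has, over a suitable
model, a chain of length $\kappa$ that meets prescribed definable dense sets.
Its proof takes two paragraphs, and the nonprincipality of the types in it is
checked without leaving the given model. Now suppose that a sentence of $\cL$
separates pairs of structures that admit longer and longer finite
back-and-forth systems. A first chain, whose terms are \emph{interpretations of
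a whole vocabulary}, yields a back-and-forth position with infinitely many
moves left. A second chain, whose terms are positions, is an isomorphism.
No compactness theorem and no transfinite induction are needed, and we
relativize only to single predicates.

Several ingredients are borrowed. The trick of reinterpreting a final segment
of new symbols comes from~\cite[Lemma~4.3]{CI}, where it is applied to elements
of a linear ordering. The passage from dense sets to completions is also
from~\cite{CI}. The statement of our lemma is modeled on that of Rasiowa and
Sikorski~\cite{RS}. Coding finite back-and-forth systems in order to obtain one
of infinite length is the method of Lindstr\"om's first theorem~\cite{Lin69};
see~\cite{Bar,Flu} for its variants and~\cite{Cai} for a version of that theorem
for continuous logic. Lemma~\ref{L:fraisse} is a form of Fra\"iss\'e's theorem
for metric structures, as in~\cite{Har,HP}. What we add is the observation that
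one lemma, stated for arbitrary preorders on interpretations, supplies both the
compactness step and the L\"owenheim--Skolem step of that method.

We use no result from these sources without proving it.
Section~\ref{S:logics} fixes the definitions, Section~\ref{S:chains} contains
the lemma on chains, and Section~\ref{S:main} proves the theorem. Numbered
references to~\cite{CI} are to its arXiv version of February 2012.

\section{Structures and Logics}\label{S:logics}

\subsection{Metric structures}

A \emph{structure} is a nonempty metric space of diameter at most~$1$, not
necessarily complete, equipped with uniformly continuous operations and
uniformly continuous $[0,1]$-valued predicates. Constants are operations of
arity~$0$. The operations and predicates of $M$ extend uniquely to its
completion~$\overline M$.

A \emph{signature} $\mathbf S$ consists of a vocabulary $S$ and, for each
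symbol, a modulus $\delta\colon\mathbb Q\cap(0,1)\to\mathbb Q\cap(0,1)$. In an
\emph{$\mathbf S$-structure}, moving each argument of a symbol by less than
$\delta(\epsilon)$ moves its value by at most $\epsilon$. Once a signature has
been specified, all models are understood to obey its moduli.

\subsection{$[0,1]$-valued logics}

A \emph{$[0,1]$-valued logic} assigns to each vocabulary a set of sentences,
increasing with the vocabulary, and to each sentence $\phi$ a value
$\phi^M\in[0,1]$ in each structure $M$ for that vocabulary. Values are invariant
under isomorphisms, reducts, and renamings of symbols. We say that $M$
\emph{satisfies} $\phi$ if $\phi^M=1$. A \emph{formula} $\phi(\bar x)$ is a
sentence with additional constants $\bar x$.

The formulas of $\CL$ are generated from the atomic formulas $d(t,t')$ and
$Q(\bar t\,)$ by the implication $u\to v=\min\{1-u+v,1\}$, the rational
constants, and the quantifier $\exists=\sup$. From these one defines
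$\neg u=1-u$, $\vee=\max$, $\wedge=\min$, truncated sums,
$u\dotminus v=\max\{u-v,0\}$, $|u-v|$, and $\forall=\inf$. Since $u\to v$ equals
$1$ exactly when $u\le v$, we write weak inequalities as formulas.

The conditions imposed on a logic $\cL$ in~\cite[Section~4]{CI} are these.
\begin{enumerate}[\rm(1)]
\item $\cL$ is closed under $\to$, the rational constants, and $\exists$.
\item \emph{Finite occurrence.} Each sentence of $\cL$ is a sentence of a finite
subvocabulary.
\item \emph{Relativization.} For each sentence $\phi$ and each new binary
predicate $R$ there is a formula $\phi^R(x)$ with the following property. If
every $R(a,\cdot)$ is the characteristic function of a substructure $N_a$, then
$\phi^R(a)$ has value $\phi^{N_a}$.
\item Each sentence of $\cL$ has the same value in $M$ and in $\overline M$.
\end{enumerate}
We need (3) only when $R(x,y)$ is independent of $x$, a requirement that can be
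stated in $\CL$. In that case we treat $R$ as a unary predicate $P(y)$ and write
$\phi^P$ for $\exists x\,\phi^R(x)$. Thus, if $P$ is the characteristic function
of a substructure $N$, then $\phi^P$ has value $\phi^N$.

\begin{convention}\label{C:extends}
That $\cL$ \emph{extends} $\CL$ means that the sentences of $\CL$ are available
as sentences of $\cL$. The definition in~\cite{CI} is phrased in terms of
axiomatizable classes, but this is the form in which the proof there uses it;
see also Remark~\ref{R:hypotheses}. As in~\cite{CI}, two logics are
\emph{equivalent} for $\mathbf S$ if their theories axiomatize the same classes
of $\mathbf S$-structures.
\end{convention}

\subsection{Omitting types}

\begin{definition}
Fix a signature and an uncountable cardinal $\kappa$. A set of formulas
$\Sigma(x)$ is \emph{$\kappa$-principal} over a theory $T$ if there is a set
$\Phi(x)$ of fewer than $\kappa$ formulas such that $\Phi$ is realized in some
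model of $T$, and every realization of $\Phi$ in a model of $T$ realizes
$\Sigma$.

A logic has the \emph{$\kappa$-Omitting Types Property} if the following holds
in every signature. Given a theory $T$ of cardinality at most $\kappa$ that has
a model, and at most $\kappa$ sets that are not $\kappa$-principal over $T$,
some model of $T$ realizes none of these sets.
\end{definition}

A set realized in no model of $T$ is omitted automatically, so it makes no
difference whether such sets are allowed here.

From now on $\kappa$ is an uncountable regular cardinal, and $\cL$ is a logic
that extends $\CL$, satisfies (1)--(4), and has the $\kappa$-Omitting Types
Property. Formulas belong to $\cL$ unless we say otherwise.

\section{Generic Chains}\label{S:chains}

Let $\mathbf S$ and $\mathbf V$ be signatures with disjoint vocabularies, with
$V$ finite. An \emph{interpretation} over an $\mathbf S$-structure $A$ is a way
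$p$ of interpreting the symbols of $V$ on the metric space of $A$, subject to
the moduli of $\mathbf V$. If $V$ consists of one constant, then $p$ is just an
element of $A$. By renaming, a formula can refer to several interpretations.
For example, $\phi(p,q)$ denotes a sentence in the symbols of $S$ and of two
disjoint copies of $V$.

\begin{lemma}\label{L:chain}
Let $T$ be a countable $S$-theory, $\Gamma(p,q)$ a countable set of formulas,
and $\Theta$ a finite set of formulas $\theta(p,x)$. For interpretations over a
model of $T$, write $p\preceq q$ if $\Gamma(p,q)$ holds, and call $p$ a
\emph{condition} if $p\preceq p$. Suppose that there is a condition over some
model of $T$, and that over every model $A$ of $T$,
\begin{enumerate}[\rm(a)]
\item $\preceq$ is transitive and relates only conditions;
\item $\inf_{q\succeq p}\theta(q,a)=0$ for all conditions $p$, all $a\in A$, and
all $\theta\in\Theta$.
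\end{enumerate}
Then over some model $A$ of $T$ there are conditions
$(p_\alpha)_{\alpha<\kappa}$ such that $p_\alpha\preceq p_\beta$ whenever
$\alpha<\beta$, and
\[
\inf_{\alpha<\kappa}\theta(p_\alpha,a)=0
\qquad\text{for all $a\in A$ and $\theta\in\Theta$.}
\]
\end{lemma}

\begin{proof}
Add to $\mathbf S$ a copy $p_\alpha$ of $\mathbf V$ for each $\alpha<\kappa$,
and let $T^*$ be the union of $T$ and the sets $\Gamma(p_\alpha,p_\beta)$ for
$\alpha<\beta<\kappa$. This theory has cardinality at most $\kappa$, and a
constant sequence of conditions satisfies it. We want a model of $T^*$ that
omits the sets
\[
\Sigma_{\theta,n}(x)=\{\,\theta(p_\alpha,x)\ge 1/n \mid \alpha<\kappa\,\}
\qquad(\theta\in\Theta,\ n\ge1),
\]
so it suffices to show that none of them is $\kappa$-principal over $T^*$.

Let $|\Phi(x)|<\kappa$, and let $a$ realize $\Phi$ in a model
$(A,p_\alpha)_{\alpha<\kappa}$ of $T^*$. By finite occurrence and the regularity
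of $\kappa$, there is $\beta<\kappa$ such that $\Phi$ involves no $p_\alpha$
with $\alpha\ge\beta$. By~(b), there is $q\succeq p_\beta$ with
$\theta(q,a)<1/n$. Replace $p_\alpha$ by $q$ for all $\alpha\ge\beta$. By~(a),
the result is again a model of $T^*$. In it, $a$ still realizes $\Phi$ but does
not realize $\Sigma_{\theta,n}$.
\end{proof}

The first application is a passage to the limit.

\begin{corollary}\label{C:limit}
Let $\Delta$ be a countable theory and $\phi$ a sentence, both in a finite
signature $\mathbf V$. Suppose that $\Delta$ has models $A_1,A_2,\dots$, all on
the same metric space, with $\phi^{A_n}\to0$. Then $\Delta$ has a model in which
$\phi$ has value~$0$.
\end{corollary}

\begin{proof}
We may assume that $\phi^{A_n}\le 1/n$. Let $\mathbf S$ consist of disjoint
copies $r_1,r_2,\dots$ of $\mathbf V$, and let $T$ say that each $r_n$ satisfies
$\Delta$ and $\phi(r_n)\le1/n$. The structures $A_n$ together form a model of
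$T$. Let $p\preceq q$ say that $p$ and $q$ satisfy $\Delta$ and that
$\phi(q)\le\phi(p)$. Take $\theta(p,x)$ to be $\phi(p)$.

Each $r_n$ is a condition, and (a) is clear. For~(b), take $q=p$ if
$\phi(p)=0$, and otherwise take $q=r_n$ with $n$ large. Lemma~\ref{L:chain}
gives models $p_\alpha$ of $\Delta$ for which the values $\phi(p_\alpha)$ are
nonincreasing with infimum~$0$. Since $\kappa$ has uncountable cofinality, some
$\phi(p_\alpha)$ equals~$0$.
\end{proof}

\section{The Main Theorem}\label{S:main}

\begin{theorem}[{\cite[Theorem~4.1]{CI}}]\label{T:main}
Let $\mathbf S$ be a signature. Every $S$-sentence of $\cL$ is a uniform limit,
on the class of $\mathbf S$-structures, of $S$-sentences of $\CL$. Hence $\cL$
and $\CL$ are equivalent for $\mathbf S$.
\end{theorem}

The bound $|S|<\kappa$ that appears in~\cite{CI} is not needed. Say that $M$ and
$N$ are \emph{$\delta$-close} on a set $F$ of sentences if
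$|\psi^M-\psi^N|<\delta$ for all $\psi\in F$. We will deduce the theorem from
the following statement.

\begin{proposition}\label{P:uniform}
For each $S$-sentence $\gamma$ of $\cL$ and each rational $\epsilon\in(0,1)$,
there are $\delta>0$ and a finite set $F$ of $S$-sentences of $\CL$ such that
$|\gamma^M-\gamma^N|<\epsilon$ for all $\mathbf S$-structures $M,N$ that are
$\delta$-close on $F$.
\end{proposition}

By finite occurrence, we may assume that $S$ is finite.

\subsection{Finite back-and-forth systems}

Call a formula \emph{basic} if it has one of the forms $d(x,y)$, $Q(\bar x)$, or
$d(f(\bar x),y)$, where $Q,f\in S$ and the arguments are variables, not
necessarily distinct.

\begin{lemma}\label{L:fraisse}
For each $n\ge1$ there is a finite set $F_n$ of $S$-sentences of $\CL$ with the
following property. If $M$ and $N$ are $2^{-n}$-close on $F_n$, then there is a
set of \emph{good} sequences $((a_1,b_1),\dots,(a_k,b_k))$ in $M\times N$, of
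lengths $k\le n$, that contains the empty sequence and satisfies:
\begin{enumerate}[\rm(i)]
\item for each good sequence of length $k$ and each basic
$\psi(x_1,\dots,x_k)$,
\begin{equation}\tag{$*$}
|\psi^M(\bar a)-\psi^N(\bar b)|<2^{k-n};
\end{equation}
\item each good sequence of length $k<n$ can be prolonged to a good sequence by
a pair $(a,b)$, in which either $a$ or $b$ may be prescribed.
\end{enumerate}
\end{lemma}

\begin{proof}
Define finite sets $\Psi_n,\dots,\Psi_0$ of formulas of $\CL$, in this order.
The set $\Psi_k$ consists of the basic formulas in $x_1,\dots,x_k$ and, if
$k<n$, of the formulas
\[
\chi_r(x_1,\dots,x_k)=\inf_{x_{k+1}}\ \max_{\psi\in\Psi_{k+1}}|\psi-r(\psi)|,
\qquad r\colon\Psi_{k+1}\to 2^{-n}\mathbb Z\cap[0,1].
\]
Put $F_n=\Psi_0$, and call a sequence of length $k$ good if $(*)$ holds for all
$\psi\in\Psi_k$. Only (ii) needs proof, and by symmetry we may prescribe $a$.

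Choose $r$ with $|\psi^M(\bar a,a)-r(\psi)|\le2^{-n-1}$ for all
$\psi\in\Psi_{k+1}$. Then $\chi_r^M(\bar a)\le2^{-n-1}$, so
$\chi_r^N(\bar b)<2^{-n-1}+2^{k-n}$. Choose $b$ that witnesses this inequality.
For all $\psi\in\Psi_{k+1}$ we get
\[
|\psi^M(\bar a,a)-\psi^N(\bar b,b)|<2^{-n}+2^{k-n}\le2^{k+1-n}.\qedhere
\]
\end{proof}

\subsection{Proof of the Main Theorem}

\begin{proof}[Proof of Proposition~\ref{P:uniform}]
Suppose that the proposition fails for $\gamma$ and $\epsilon$. Then for each
$n\ge1$ there are $\mathbf S$-structures $M_{n,0}$ and $M_{n,1}$ that are
$2^{-n}$-close on $F_n$, while the values of $\gamma$ in them differ by at least
$\epsilon$. Let $D_n$ be the set of nonempty good sequences for this pair.

We describe this situation by a theory. Take disjoint copies
$\mathbf S_0,\mathbf S_1$ of $\mathbf S$, and write $\psi_i$ for the copy in
$S_i$ of a formula $\psi$. Add unary predicates $P_0,P_1,\rho$, binary
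predicates $\sqsubseteq,\lhd$, and unary operations $\ell_0,\ell_1$, with
arbitrary moduli. Let $\Delta$ say the following, for $i=0,1$.
\begin{enumerate}[\rm({A}1)]
\item The predicates $P_i,\sqsubseteq,\lhd$ take only the values $0$ and $1$,
and $\sqsubseteq$ is a preorder. The values of $\ell_i$ and of the operations of
$S_i$ lie in $P_i$.
\item If $p\lhd q$, then $p\sqsubseteq q$ and $\rho(q)\le2\rho(p)$.
\item If $\rho(p)<1$, then $\{\,\ell_i(q)\mid p\lhd q\,\}$ is dense in $P_i$.
\item If $q_1,\dots,q_k\sqsubseteq p$ and $\psi(x_1,\dots,x_k)$ is basic, then
\[
|\psi_0(\ell_0q_1,\dots,\ell_0q_k)-\psi_1(\ell_1q_1,\dots,\ell_1q_k)|\le\rho(p).
\]
\item $|\gamma_0^{P_0}-\gamma_1^{P_1}|\ge\epsilon$.
\end{enumerate}
The first four are expressible in $\CL$. Indeed, $P$ is two-valued exactly when
$\forall x\,(P(x)\vee\neg P(x))$ holds, two-valued premises can be expressed
with $\to$, and (A3) is
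\[
\forall p\,\forall x\,\bigl(\rho(p)\vee\neg P_i(x)\vee
\exists q\,((p\lhd q)\wedge\neg d(\ell_iq,x))\bigr).
\]

\smallskip
\noindent\emph{Step 1: some model of $\Delta$ has an element at which $\rho$
vanishes.}
Let $X$ be the disjoint union of all the spaces $M_{n,i}$ and all the sets
$D_n$. Its \emph{pieces} are the spaces $M_{n,i}$ and the individual members of
the sets $D_n$. Put different pieces at distance~$1$. For each $n$, define a
structure $A_n$ on $X$ as follows.
\begin{itemize}
\item $P_i$ is $M_{n,i}$, and on tuples from $M_{n,i}$ the symbols of $S_i$ are
interpreted as in $M_{n,i}$.
\item If $p\in D_n$ has length $k$, then $\rho(p)=2^{k-n}$, and
$(\ell_0p,\ell_1p)$ is the last pair in $p$.
\item On all other arguments, $\rho$ and the predicates of $S_i$ take the value
$1$, while $\ell_i$ and the operations of $S_i$ take a fixed value in $M_{n,i}$.
\item $p\sqsubseteq q$ holds if $q\notin D_n$, or if $p,q\in D_n$ and $p$ is an
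initial segment of $q$.
\item $p\lhd q$ holds if $p\sqsubseteq q$ and $\rho(q)\le2\rho(p)$.
\end{itemize}
Points at distance less than $1$ lie in the same piece, so $A_n$ obeys the
moduli. It satisfies (A1), (A2), and (A5) by construction, and (A3) and (A4) by
parts (ii) and (i) of Lemma~\ref{L:fraisse}. Let a new constant $c$ name a
member of $D_n$ of length~$1$, so that $\rho(c)=2^{1-n}$ in $A_n$. Now apply
Corollary~\ref{C:limit} with $\phi=\rho(c)$.

\smallskip
\noindent\emph{Step 2: a generic chain of such elements.}
Apply Lemma~\ref{L:chain} with $T=\Delta$ and with $V$ a single constant. Let
$p\preceq q$ say that $p\sqsubseteq q$ and $\rho(p)=\rho(q)=0$, and let $\Theta$
consist of
\[
\theta_i(p,x)=P_i(x)\wedge d(\ell_ip,x)\qquad(i=0,1).
\]
Step~1 provides a condition, and (a) follows from (A1). If $p$ is a condition
and $p\lhd q$, then $p\preceq q$ by (A2). Hence (b) follows from (A3).

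We obtain a model of $\Delta$ with a $\sqsubseteq$-increasing sequence
$(p_\alpha)_{\alpha<\kappa}$ on which $\rho$ vanishes, such that the points
$\ell_ip_\alpha$ are dense in $P_i$ for $i=0,1$.

\smallskip
\noindent\emph{Step 3: the chain is an isomorphism.}
By (A1), the set $P_i$ with the symbols of $S_i$ is an $S$-structure $N_i$. Any
finitely many $p_\alpha$ lie below a single $p_\beta$, and $\rho(p_\beta)=0$. So
by (A4) the correspondence $\ell_0p_\alpha\mapsto\ell_1p_\alpha$ preserves the
value of every basic formula. In particular it is an isometry between dense
subsets of $N_0$ and $N_1$. It extends to an isometry of $\overline{N_0}$ onto
$\overline{N_1}$, which by continuity still preserves the basic formulas, and
is therefore an isomorphism. By~(4),
\[
\gamma^{N_0}=\gamma^{\overline{N_0}}=\gamma^{\overline{N_1}}=\gamma^{N_1}.
\]
This contradicts (A5).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
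Given $\gamma$ and $\epsilon$, take $F\neq\emptyset$ and $\delta$ from
Proposition~\ref{P:uniform}, and an integer $m\ge3/\delta$. For
$r\colon F\to\{0,\frac1m,\dots,1\}$ put $e_r=\max_{\psi\in F}|\psi-r(\psi)|$.
Keep only those $r$ for which $e_r\le1/m$ in some $\mathbf S$-structure $N_r$,
and choose rationals $g_r\in[0,1]$ with $|g_r-\gamma^{N_r}|<\epsilon$. Consider
the following sentence of $\CL$:
\[
\chi=\max_r\,\bigl(g_r\dotminus m\,(e_r\dotminus\tfrac1m)\bigr).
\]
Let $M$ be an $\mathbf S$-structure. The $r$th term is at most $g_r$. It equals
$g_r$ if $e_r^M\le1/m$, which happens for some $r$, and it vanishes unless
$e_r^M<2/m$. Whenever $e_r^M<2/m$, the structures $M$ and $N_r$ are
$\delta$-close on $F$, so $|g_r-\gamma^M|<2\epsilon$. Hence
$|\chi^M-\gamma^M|<2\epsilon$.

Finally, if $\chi_k$ approximates $\gamma$ to within $1/k$, then $\gamma$ has
the same models as the theory $\{\,\chi_k\ge1-1/k\mid k\ge1\,\}$ of $\CL$. So
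the two logics axiomatize the same classes.
\end{proof}

\begin{remark}\label{R:hypotheses}
The proof uses less than was assumed. Relativization to one discrete unary
predicate can replace~(3), and then $\cL$ need not be closed under $\exists$.
Moreover, apart from the copies of (A5), every member of the theories and types
to which we applied the Omitting Types Property belongs to $\CL$. So
Convention~\ref{C:extends} can be relaxed: it is enough that, in each signature,
every sentence of $\CL$ have the same models as some set of at most $\kappa$
sentences of $\cL$.
\end{remark}

The characterizations of {\L}ukasiewicz--Pavelka logic and of continuous logic
in~\cite[Corollary~4.7]{CI} follow as well. For complete structures, the
$\kappa$-Omitting Types Property asks for a complete model, but it applies only
to those $\Sigma$ for which some $\Sigma^\delta$ with $\delta>0$ is not
$\kappa$-principal. Here $\Sigma^\delta(x)$ consists of the formulas
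$\exists y\,(d(x,y)\le\delta\wedge\sigma(y))$, where $\sigma$ is a finite
conjunction of members of $\Sigma$.

\begin{corollary}
Theorem~\ref{T:main} holds for logics on the class of $1$-Lipschitz structures.
It also holds for logics on the class of complete structures, with the above
form of the $\kappa$-Omitting Types Property.
\end{corollary}

\begin{proof}
If all the $M_{n,i}$ are $1$-Lipschitz, or all are complete, then so is each
$A_n$. In the first case, admit only $1$-Lipschitz interpretations in
Section~\ref{S:chains}; nothing else changes.

For the second case, note that in both uses of Lemma~\ref{L:chain} each
$\theta(p,x)$ belongs to $\CL$. It is therefore uniformly continuous in $x$,
with a modulus that is the same in all structures of the signature. So for small
$\delta$, every realization of $\Sigma_{\theta,n}^\delta$ realizes
$\Sigma_{\theta,2n}$. We showed that the latter set is not $\kappa$-principal,
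so neither is the former.
\end{proof}

\begin{thebibliography}{BYU10}

\bibitem[Bar74]{Bar}
K.~J. Barwise, \emph{Axioms for abstract model theory}, Ann. Math. Logic
\textbf{7} (1974), 221--265.

\bibitem[BYU10]{BYU}
I.~Ben~Yaacov and A.~Usvyatsov, \emph{Continuous first order logic and local
stability}, Trans. Amer. Math. Soc. \textbf{362} (2010), 5213--5259.

\bibitem[Cai17]{Cai}
X.~Caicedo, \emph{Maximality of continuous logic}, Beyond First Order Model
Theory (J.~Iovino, ed.), CRC Press, 2017.

\bibitem[CI14]{CI}
X.~Caicedo and J.~N. Iovino, \emph{Omitting uncountable types, and the strength
of $[0,1]$-valued logics}, Ann. Pure Appl. Logic \textbf{165} (2014),
1169--1200; arXiv:1202.5981.

\bibitem[Flu85]{Flu}
J.~Flum, \emph{Characterizing logics}, Model-Theoretic Logics (J.~Barwise and
S.~Feferman, eds.), Springer, New York, 1985.

\bibitem[H\'aj98]{Haj}
P.~H\'ajek, \emph{Metamathematics of fuzzy logic}, Kluwer, Dordrecht, 1998.

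\bibitem[Har23]{Har}
B.~Hart, \emph{An introduction to continuous model theory}, arXiv:2303.03969.

\bibitem[HP24]{HP}
\AA.~Hirvonen and J.~Puljuj\"arvi, \emph{Ehrenfeucht--Fra\"iss\'e games for
continuous first-order logic}, arXiv:2402.16662.

\bibitem[Lin69]{Lin69}
P.~Lindstr\"om, \emph{On extensions of elementary logic}, Theoria \textbf{35}
(1969), 1--11.

\bibitem[Lin78]{Lin78}
P.~Lindstr\"om, \emph{Omitting uncountable types and extensions of elementary
logic}, Theoria \textbf{44} (1978), 152--156.

\bibitem[RS50]{RS}
H.~Rasiowa and R.~Sikorski, \emph{A proof of the completeness theorem of
G\"odel}, Fund. Math. \textbf{37} (1950), 193--200.

\end{thebibliography}

\end{document}
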